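\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\zug}[1]{\langle#1\rangle}
\newcommand{\Out}{\mathit{out}}
\newcommand{\Adm}{\mathit{adm}}
\newcommand{\post}{\mathit{post}}
\newcommand{\lane}{\mathit{lane}}
\newcommand{\reset}{\mathit{reset}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]

\title{Zero-Error Feedback Capacity with Hidden States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In zero-error communication, a sender transmits a message over a noisy channel, and the receiver has to recover it whatever the noise does. Shannon determined the best possible rate for memoryless channels with feedback, and Zhao and Permuter extended his result to finite-state channels whose state is visible to both parties. The case in which the receiver does not see the state has remained open. We settle it for all finite-state channels, under the usual convention that codes must work from every initial state. The sender may have full, partial, or no information about the state. Following the idea behind synthesis with guided environments, we let the receiver guide the sender by {\em programs\/} that refer to information only the sender has.

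We characterize the channels with positive capacity, extend Shannon's formula to them, and give an algorithm that computes the capacity to any precision. Approximating the capacity is 2EXPTIME-complete, and is EXPTIME-complete when the sender has full or no state information. Comparing the capacity exactly with a given integer is undecidable.
\end{abstract}

\section{Introduction}
\label{intro}

\IEEEPARstart{Z}{ero-error} communication is the transmission of messages over a noisy channel in a way that never leaves the receiver in doubt \cite{Sha56}. In each round, the sender chooses an input letter, and the channel responds with one of the output letters that are possible for it. In a channel with {\em feedback}, the sender sees the output before it chooses the next input. The {\em zero-error feedback capacity\/} $C$ is the supremum of the rates, in bits per round, at which messages can be transmitted with certainty. For a memoryless channel, Shannon proved that $C=0$ if every two inputs have a common possible output, and that otherwise
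\begin{equation}
\label{shannon}
2^{-C}=\min_{\pi}\max_{y}\ \pi(\{x: y \mbox{ is possible for } x\}),
\end{equation}
where $\pi$ ranges over the distributions on inputs. The quantity is also central in control, where it governs the stabilization of a disturbed linear plant over the channel \cite{MS07}.

Real channels have memory. Errors come in bursts, and an input may interfere with the ones that follow it. The standard model is a {\em finite-state channel\/} \cite{Gal68}, in which the possible outputs depend also on an internal state. The state evolves nondeterministically, may be affected by the inputs, and is typically hidden from the receiver.

The zero-error feedback capacity of channels with states has been studied from several directions. One line of work makes the state available. Zhao and Permuter \cite{ZP10} express the capacity by a dynamic program when both parties see the state. Bracher and Lapidoth \cite{BL18} treat states that only the sender sees, provided they are drawn independently in each round. A second line of work solves particular families, such as permuting and trapdoor channels \cite{AK87,PCVW08}, and channels with finite-state erasures or additive noise \cite{SFN20b,SFN20}. Finally, Nair \cite{Nai12} characterizes the capacity of general channels by a nonstochastic directed information, optimized over blocks of unbounded length. Saberi, Farokhi, and Nair \cite{SFN20} point out that the problem solved in \cite{ZP10} is open when the receiver has no state information. We are not aware of an earlier algorithm that approximates $C$ in this setting.

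The difficulty lies in upper bounds. Every code gives a lower bound on $C$, but does not tell us how much longer codes could gain. Revealing the state to the receiver changes the problem, as the state may carry information about the message. In the vanishing-error setting, the known upper and lower bounds meet under assumptions that make the channel forget its initial state \cite{Gal68,PWG09}, and the capacity of a general finite-state channel from a given initial state cannot be approximated by any algorithm \cite{EP18}.

Our starting point is an idea from reactive synthesis. In {\em synthesis with guided environments}, Kupferman and Leshkowitz \cite{KL25} consider a system whose outputs should depend on signals it cannot see. Their system issues a program, and the environment, which does see the signals, executes it. They also show that the state of a deterministic automaton for the specification is all the memory that the environment needs. We give the receiver the role of the system, and the sender that of the environment. Thanks to the feedback, the sender knows everything the receiver knows, and so it can compute the receiver's programs without being told. Programs have well-known relatives in Shannon's strategy letters \cite{Sha58} and in the prescriptions of decentralized control \cite{NMT13}.

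Consider, for example, a storage device in which each cell may invert the bit written to it, and where only the writer can test a cell. The instruction ``write the next bit of the message, and flip it first if the cell inverts'' is as good for the reader as knowing the results of the tests. We use such instructions at two time scales. Within a round, they let the input depend on what the sender knows. Between long blocks of rounds, they let the choice of the next block code depend on a state that the receiver does not know.

We start with the memory of the sender. We show that it is enough for the sender to remember the set of states it considers possible. The receiver can then follow each candidate message with a copy of a finite deterministic automaton, which we call the {\em tracker}. Whether $C>0$ is decided by a reachability game on two copies of the tracker (Theorem~\ref{positive}).

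We then extend \eqref{shannon} to all finite-state channels (Theorem~\ref{formula}). Inputs are replaced by programs, and the fraction of surviving messages is replaced by a vector indexed by the states of the tracker. It follows that optimal codes of length $n$ carry $nC-O(\log n)$ bits (Theorem~\ref{redundancy}).

We continue to our main result, an algorithm that computes $C$ to any precision, with no irreducibility or indecomposability assumption (Theorem~\ref{algorithm}). If the tracker has $d$ states, then guiding the sender between blocks costs at most $\log d$ bits per block, whatever the length of the block. The sequence of blocks is therefore approximated by a finite mean-payoff game with full visibility, and this gives an explicit rate of convergence.

Finally, we show that these results cannot be improved in two respects. Distinguishing between $C=0$ and $C\geq 1$ is 2EXPTIME-hard, and is EXPTIME-hard when the sender has full or no state information (Theorem~\ref{hard}). Both bounds match our algorithm. Also, exact comparison of $C$ with an integer is undecidable (Theorem~\ref{undec}). Hence, unlike in \eqref{shannon}, the value $2^{-C}$ cannot be effectively expressed by a finite algebraic optimization problem. We conclude with two variants that our results leave open.

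\section{Preliminaries}
\label{prelim}

Logarithms are to base $2$. For an alphabet $\Sigma$, we use $\Sigma^{<n}$ and $\Sigma^{\leq n}$ for the words of length less than $n$ and at most $n$, and $\epsilon$ for the empty word. Vectors are row vectors, inequalities between them are pointwise, and $e_q$ is the unit vector of coordinate $q$.

A {\em channel\/} is a tuple $\K=\zug{S,X,Y,H,\Delta}$, where $S$, $X$, $Y$, and $H$ are finite nonempty sets of states, inputs, outputs, and hidden signals, and $\Delta\subseteq S\times X\times Y\times H\times S$ is a transition relation. We assume that $|Y|\geq 2$, and that every state has at least one transition for every input. When the channel is in state $s$ and the sender chooses $x$, the channel takes some transition $\zug{s,x,y,h,s'}\in\Delta$ and moves to $s'$. The receiver sees $y$, and the sender sees both $y$ and $h$. For a channel given by transition probabilities, $\Delta$ consists of the transitions with positive probability.

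A {\em strategy\/} of length $n$ is a function $f:(Y\times H)^{<n}\rightarrow X$. A {\em run\/} of $f$ from $s_0$ is a sequence of transitions $\zug{s_{t-1},x_t,y_t,h_t,s_t}\in\Delta$, for $1\leq t\leq n$, in which $x_t$ is the value of $f$ on the {\em history\/} $\zug{y_1,h_1}\cdots\zug{y_{t-1},h_{t-1}}$. Its {\em output word\/} is $y_1\cdots y_n$. For a nonempty set $b\subseteq S$, let $\Out_b(f)$ be the set of output words of runs of $f$ from states in $b$.

A {\em code from $b$}, of length $n$ and size $M$, consists of strategies $f_1,\ldots,f_M$ of length $n$, one for each message, such that the sets $\Out_b(f_i)$ are pairwise disjoint. Let $M_b(n)$ be the maximal size of such a code. It is nondecreasing in $n$, and $1\leq M_b(n)\leq |Y|^n$. As in \cite{ZP10,SFN20}, capacity is defined by codes that work from every initial state. Thus, we write $M(n)=M_S(n)$, and the {\em zero-error feedback capacity\/} of $\K$ is
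\[
C=\sup_{n\geq 1}\frac{\log M(n)}{n}=\lim_{n\rightarrow\infty}\frac{\log M(n)}{n}.
\]
The second equality is Fekete's lemma: codes from $S$ can be concatenated, and so $M(n+k)\geq M(n)M(k)$.

\begin{example}
\label{ex info}
{\bf [State information]}
When $|H|=1$, the sender has {\em no state information\/} beyond the feedback. When $H=S$ and $h=s'$ in all transitions, it has {\em full state information}. We call channels of these two kinds {\em simple}. The setting of \cite{ZP10} is obtained by including $s'$ in the output. In these encodings the initial state is not announced. This does not affect the capacity, as the parties may waste the first round.
\hfill\qed
\end{example}

\begin{example}
{\bf [Inverting cells]}
Let $S=X=Y=\{0,1\}$, let the output be $x\oplus s$, and let the next state be arbitrary. With no state information, every strategy can generate every output word, and so $C=0$. With full state information, from the second round on, the sender can convey a bit $\xi$ by following the instruction $x:=\xi\oplus s$. Hence $C=1$, although the receiver never learns the state.
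\hfill\qed
\end{example}

\section{On the Memory Used by the Sender}
\label{memory}

A strategy may depend on the whole sequence of hidden signals. In this section we replace strategies by programs that are selected according to the outputs alone, and are executed with a finite memory.

A {\em belief\/} is a nonempty subset of $S$, and $\B$ is the set of all beliefs. For $b\subseteq S$, let $\post(b,x,y,h)$ be the set of states $s'$ such that $\zug{s,x,y,h,s'}\in\Delta$ for some $s\in b$. This is the usual subset construction for games with partial visibility \cite{Rei84}. A {\em program\/} is a function $p:\B\rightarrow X$. A sender with belief $b$ executes $p$ by sending $p(b)$ and, upon seeing $y$ and $h$, updating its belief to $\post(b,p(b),y,h)$.

A receiver that knows the programs can maintain the set of beliefs that the sender may hold. For $q\subseteq\B$, a program $p$, and $y\in Y$, we define
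\[
\delta(q,p,y)=\{\post(b,p(b),y,h): b\in q,\ h\in H\}\setminus\{\emptyset\}.
\]
Let $Q$ consist of the sets $\{b\}$, for $b\in\B$, and all the nonempty sets reachable from them by $\delta$. We call $\zug{Q,\delta}$ the {\em tracker\/} of $\K$, and write $q_0=\{S\}$ and $d=|Q|$. The empty set is a sink that is not in $Q$. Reaching it means that the outputs are inconsistent with the programs. Note that for every $q\in Q$ and $p$, there is $y$ with $\delta(q,p,y)\neq\emptyset$.

In state $q$, only the restriction of a program to $q$ matters, and we identify programs that agree on $q$. Accordingly, the {\em size\/} of the tracker is $D=\sum_{q\in Q}|X|^{|q|}$. We always have $D\leq(2|X|)^{2^{|S|}}$. In a simple channel, every member of $Q$ is a single belief or a set of singletons, and so $D\leq 2(2|X|)^{|S|}$. The tracker can be constructed in time polynomial in $D$ and $|\K|$.

A {\em plan\/} of length $n$ is a function $\sigma$ that maps each word in $Y^{<n}$ to a program. We define $\delta^\sigma(q,\epsilon)=q$ and $\delta^\sigma(q,wy)=\delta(\delta^\sigma(q,w),\sigma(w),y)$. The plan {\em admits\/} $w\in Y^n$ from $q$ if $\delta^\sigma(q,w)\neq\emptyset$. Let $\Adm_q(\sigma)$ be the set of these words. It is nonempty for every $q\in Q$. When $|H|=1$, a plan is just a function from $Y^{<n}$ to $X$.

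The following theorem is the counterpart, for codes, of the bound in \cite{KL25} on the memory of a guided environment.

\begin{theorem}
\label{plans}
Consider a length $n$.
\begin{enumerate}
\item For every belief $b$ and plan $\sigma$, there is a strategy $f$ with $\Out_b(f)=\Adm_{\{b\}}(\sigma)$.
\item For every $q\in Q$ and strategy $f$, there is a plan $\sigma$ with $\Adm_q(\sigma)\subseteq\Out_{\bigcup q}(f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a strategy $f$ and a belief $b_0$, let $\beta_f(b_0,\epsilon)=b_0$ and
\[
\beta_f(b_0,u\cdot\zug{y,h})=\post(\beta_f(b_0,u),f(u),y,h).
\]
Thus, $\beta_f(b_0,u)$ is the set of states in which a partial run of $f$ from $b_0$ with history $u$ can end. For $q\in Q$ and $w\in Y^{\leq n}$, let $q_f(w)$ consist of the nonempty sets $\beta_f(b_0,u)$ for which $b_0\in q$ and the projection of $u$ on $Y$ is $w$. For $w\in Y^n$, we have $w\in\Out_{\bigcup q}(f)$ iff $q_f(w)\neq\emptyset$.

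For the first claim, let $q=\{b\}$. We define $f$ by induction on the length of histories. If $u$ projects to $w$, then $f(u)=\sigma(w)(\beta_f(b,u))$, with an arbitrary value when $\beta_f(b,u)$ is empty. By induction on $w$, we have $q_f(w)=\delta^\sigma(q,w)$.

For the second claim, we choose for every $w\in Y^{<n}$ and $b\in q_f(w)$ one history $u_{w,b}$ that projects to $w$ and satisfies $\beta_f(b_0,u_{w,b})=b$ for some $b_0\in q$. We set $\sigma(w)(b)=f(u_{w,b})$, and define $\sigma(w)$ arbitrarily on other beliefs. We prove by induction that $\delta^\sigma(q,w)\subseteq q_f(w)$. For $w=\epsilon$, both sets are $q$. By the induction hypothesis, a member of $\delta^\sigma(q,wy)$ is a nonempty set $\post(b,f(u_{w,b}),y,h)$ with $b\in q_f(w)$. This set equals $\beta_f(b_0,u_{w,b}\cdot\zug{y,h})$, and so it belongs to $q_f(wy)$.
\end{proof}

By Theorem~\ref{plans}, $M_b(n)$ is the maximal number of plans of length $n$ that admit pairwise disjoint sets of words from $\{b\}$. For two messages, this leads to a finite game. Let $Z_0=\emptyset$. Let $Z_{j+1}$ consist of the pairs $\zug{q,q'}\in Q\times Q$ for which there are programs $p$ and $p'$ such that, for every $y\in Y$, the pair $\zug{\delta(q,p,y),\delta(q',p',y)}$ has an empty component or belongs to $Z_j$.

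\begin{theorem}
\label{positive}
We have $C>0$ iff $M(d^2)\geq 2$ iff $\zug{q_0,q_0}\in Z_{d^2}$. This can be decided in time polynomial in $D$ and $|\K|$.
\end{theorem}

\begin{proof}
A plan of length $j+1$ consists of a first program and, for each output, a plan of length $j$. Hence, by induction, $\zug{q,q'}\in Z_j$ iff there are plans $\sigma$ and $\sigma'$ of length $j$ with $\Adm_q(\sigma)\cap\Adm_{q'}(\sigma')=\emptyset$. So $M(j)\geq 2$ iff $\zug{q_0,q_0}\in Z_j$. The sets $Z_j$ are the iterates of a monotone operator on subsets of $Q\times Q$, and they stabilize within $d^2$ steps, each computable in polynomial time. Finally, $C>0$ iff $M(j)\geq2$ for some $j$.
\end{proof}

\section{A Formula for the Capacity}
\label{sec formula}

In this section we extend Shannon's formula. We first replace sets of plans by distributions on plans, and then describe such distributions round by round.

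\subsection{From codes to random plans}

For $q\in Q$ and $n\geq 0$, let
\[
v_n(q)=\min_{\mu}\max_{w\in Y^n}\ \Pr_{\sigma\sim\mu}[w\in\Adm_q(\sigma)],
\]
where $\mu$ ranges over the distributions on the finitely many plans of length $n$. Let $r_n(q)=-\log v_n(q)$. Since every plan admits some word, $0\leq r_n(q)\leq n\log|Y|$. Since plans can be extended arbitrarily, $r_n(q)$ is nondecreasing in $n$.

The next proof follows the classical scheme of narrowing the messages down to a short list and then resolving the list \cite{Sha56,Eli88}.

\begin{theorem}
\label{coding}
Let $n\geq 1$ and $L=\lceil n\log|Y|\rceil+1$.
\begin{enumerate}
\item For every $q\in Q$, we have $M(n)\leq M_{\bigcup q}(n)\leq 1/v_n(q)$.
\item If $C>0$, then $M_b(n+d^2\lceil\log L\rceil)\geq\lfloor 1/v_n(\{b\})\rfloor$ for every belief $b$.
\end{enumerate}
In particular, if $C>0$, then $C=\lim_{n}r_n(q_0)/n$.
\end{theorem}

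\begin{proof}
A code from $S$ is also a code from $\bigcup q$. By Theorem~\ref{plans}, a code of size $M$ from $\bigcup q$ yields $M$ plans that admit disjoint sets of words from $q$. The uniform distribution on them shows that $v_n(q)\leq 1/M$.

For the second claim, let $v=v_n(\{b\})$ and $N=\lfloor1/v\rfloor$. We draw plans $\sigma_1,\ldots,\sigma_N$ independently from a distribution that attains $v$. The probability that some word is admitted from $\{b\}$ by more than $L$ of them is at most
\[
|Y|^n\binom{N}{L+1}v^{L+1}\leq\frac{|Y|^n}{(L+1)!}\leq\frac{|Y|^n}{2^L}<1.
\]
We can thus fix plans for which every list $\{i:w\in\Adm_{\{b\}}(\sigma_i)\}$ has at most $L$ members. To transmit message $i$, the sender first executes $\sigma_i$. Both parties then know the output word, and hence its list, which contains $i$. The sender now transmits the position of $i$ in the list. It does so bit by bit, using the code of size $2$ and length $d^2$ from Theorem~\ref{positive}, which works from every state.

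Taking $q=q_0$ and $b=S$, we get $\log M(n)\leq r_n(q_0)\leq 1+\log M(n+O(\log n))$, which implies the last claim.
\end{proof}

\subsection{A dynamic program}

A {\em flow\/} of length $n$ from a vector $u\in\mathbb{R}_{\geq0}^Q$ consists of nonnegative numbers $m(w,q)$, for $w\in Y^{\leq n}$ and $q\in Q$, and $z(w,q,p)$, for $w\in Y^{<n}$, $q\in Q$, and $p\in X^q$, such that
\begin{align*}
m(\epsilon,q)&=u(q),\\
m(w,q)&=\textstyle\sum_p z(w,q,p),\\
m(wy,q')&=\textstyle\sum_{q,p\,:\,\delta(q,p,y)=q'}z(w,q,p),
\end{align*}
for all $w\in Y^{<n}$, $y\in Y$, and $q,q'\in Q$. We write $m(w)$ for the vector $m(w,\cdot)$. Infinite flows are defined in the same way, over $Y^*$. Intuitively, $m(w,q)$ is the fraction of messages whose tracker is in $q$ after the output $w$. Flows are a variant of the sequence form of a game \cite{KMS94}.

\begin{proposition}
\label{flows}
A family $m$ belongs to a flow of length $n$ from $e_q$ iff there is a distribution $\mu$ on plans of length $n$ such that $m(w,q')=\Pr_{\sigma\sim\mu}[\delta^\sigma(q,w)=q']$ for all $w$ and $q'$.
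\end{proposition}

\begin{proof}
Given $\mu$, let $z(w,q',p)$ be the probability that $\delta^\sigma(q,w)=q'$ and $\sigma(w)$ agrees with $p$ on $q'$. The flow equations then hold.

Given a flow, we draw independently, for every $w$ and $q'$, a program $p_{w,q'}$ that equals $p$ with probability $z(w,q',p)/m(w,q')$. It is arbitrary when $m(w,q')=0$. We define $\sigma$ inductively by $\sigma(w)=p_{w,q'}$ for $q'=\delta^\sigma(q,w)$, and arbitrarily when this set is empty. The event $\delta^\sigma(q,w)=q'$ depends only on the draws at proper prefixes of $w$, and so it is independent of $p_{w,q'}$. By induction on $w$, its probability is $m(w,q')$.
\end{proof}

A {\em mixed program\/} $\pi$ assigns to each $q\in Q$ a distribution $\pi_q$ on $X^q$. Together with an output $y$, it induces the $Q\times Q$ matrix
\[
A_{\pi,y}(q,q')=\pi_q(\{p:\delta(q,p,y)=q'\}).
\]
Its row sums are at most $1$. A flow amounts to a choice of a mixed program $\pi(w)$ for every $w$, with $m(wy)=m(w)A_{\pi(w),y}$. By Proposition~\ref{flows} and backward induction, we thus have $v_n(q)=V_n(e_q)$, where
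\begin{equation}
\label{dp}
V_0(u)=\|u\|_1,\quad V_{n+1}(u)=\min_\pi\max_{y}V_n(uA_{\pi,y}).
\end{equation}

We can describe the growth rate of \eqref{dp} in terms of a single round, in the way Rota and Strang describe the joint spectral radius \cite{RS60}. A norm $\nu$ on $\mathbb{R}^Q$ is {\em monotone\/} if $|u|\leq|u'|$ implies $\nu(u)\leq\nu(u')$.

\begin{theorem}
\label{formula}
If $\zug{q_0,q_0}\notin Z_{d^2}$, then $C=0$. Otherwise,
\begin{align*}
2^{-C}&=\lim_{n\rightarrow\infty}V_n(e_{q_0})^{1/n}\\
&=\inf_{\nu}\ \sup_{u\geq0,\,u\neq0}\ \min_\pi\ \max_{y}\ \frac{\nu(uA_{\pi,y})}{\nu(u)},
\end{align*}
where $\nu$ ranges over the monotone norms on $\mathbb{R}^Q$.
\end{theorem}

\begin{proof}
By Theorems~\ref{positive} and~\ref{coding}, only the last equality remains to be proved. Assume first that for some norm $\nu$, the supremum is $\lambda$. Choosing a minimizing mixed program after every word, we get a flow from $e_{q_0}$ with $\nu(m(w))\leq\lambda^{|w|}\nu(e_{q_0})$. As all norms on $\mathbb{R}^Q$ are equivalent, $v_n(q_0)=O(\lambda^n)$. Hence $2^{-C}\leq\lambda$.

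For the other direction, consider $\lambda$ with $2^{-C}<\lambda<1$. We define the {\em cost\/} of an infinite flow as $\sup_w\lambda^{-|w|}\|m(w)\|_1$. For $u\geq0$, let $\nu(u)$ be the infimum of the costs of infinite flows from $u$. Clearly, $\nu(u)\geq\|u\|_1$.

We claim that $\nu(u)$ is finite. Fix $n\geq1$ with $M(n)\geq\lambda^{-n}$. By Theorem~\ref{coding}, $v_n(q)\leq\lambda^n$ for all $q\in Q$. Flows can be scaled and added. So, from every $u\geq0$, there is a flow of length $n$ with $\|m(w)\|_1\leq\lambda^n\|u\|_1$ for all $w\in Y^n$. We repeat this construction every $n$ rounds. As $\|m(w)\|_1$ does not increase along a word, the resulting flow has cost at most $\lambda^{-n}\|u\|_1$.

Scaling and adding flows also shows that $\nu$ is positively homogeneous and subadditive. If we decrease $u$ and keep the mixed programs of a flow, then no entry of any $m(w)$ increases. Thus $\nu$ is monotone on nonnegative vectors, and $u\mapsto\nu(|u|)$ is a monotone norm.

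Finally, consider a flow from $u$ with cost $c$ and first mixed program $\pi$. Its part below $y$ is a flow from $uA_{\pi,y}$ with cost at most $\lambda c$. Letting $c$ approach $\nu(u)$, we get $\min_\pi\max_y\nu(uA_{\pi,y})\leq\lambda\nu(u)$.
\end{proof}

\begin{example}
{\bf [Earlier formulas]}
For a memoryless channel, $d=1$, programs are inputs, and the norm cancels. We obtain \eqref{shannon}. When the output includes the next state, every vector that arises in \eqref{dp} is a multiple of a unit vector, and we obtain the recursion of \cite{ZP10}.

Now let $|H|=1$ and $X=Y=\mathbb{Z}_K$, and assume that the channel adds to the inputs a noise word read along a path of a finite graph. Let $N_n$ be the number of noise words of length $n$. Every plan admits exactly $N_n$ words from $q_0$, and a uniformly random plan admits all words with the same probability. Hence $v_n(q_0)=N_n/K^n$, and a positive capacity equals $\log K$ minus the topological entropy of the noise, as in \cite{SFN20}.
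\hfill\qed
\end{example}

\subsection{Codes of a given length}

Theorem~\ref{formula} also tells us how fast optimal codes approach the capacity. The proof adapts the block-triangular decomposition used for bounding products of matrices; see \cite{Jun09}.

\begin{theorem}
\label{redundancy}
For every channel, $nC-O(\log n)\leq\log M(n)\leq nC$.
\end{theorem}

\begin{proof}
The upper bound and the case $C=0$ follow from the definition of $C$. Assume that $C>0$, and let $\lambda=2^{-C}$. By Theorem~\ref{coding}, it is enough to prove that $v_n(q_0)=O(n^{d-1}\lambda^n)$.

Take monotone norms $\nu_j$ for which the supremum in Theorem~\ref{formula} is $\lambda_j$, with $\lambda_j\rightarrow\lambda$. Passing to a subsequence, we may assume that all the ratios $\nu_j(e_{q'})/\nu_j(e_q)$ converge in $[0,\infty]$. This partitions $Q$ into classes $Q_1,\ldots,Q_k$, such that the limit is finite and positive within a class, and is infinite when $q'$ is in a later class than $q$. Fix $q_i\in Q_i$. The restrictions of the norms $\nu_j/\nu_j(e_{q_i})$ to $\mathbb{R}^{Q_i}$ have a common Lipschitz constant. Along a further subsequence, they therefore converge uniformly on bounded sets. The limit $\nu^i$ is a monotone seminorm that is positive on unit vectors, and hence it is a norm.

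Consider $u\geq0$ supported on $Q_i$. Choose $\pi_j$ such that $\nu_j(uA_{\pi_j,y})\leq\lambda_j\nu_j(u)$ for all $y$, and let $\pi$ be a limit point of the $\pi_j$. By monotonicity,
\begin{align*}
(uA_{\pi_j,y})(q')\cdot\nu_j(e_{q'})&\leq\lambda_j\nu_j(u)\quad\mbox{for all $q'\in Q$},\\
\nu_j((uA_{\pi_j,y})|_{Q_i})&\leq\lambda_j\nu_j(u).
\end{align*}
We divide by $\nu_j(e_{q_i})$ and pass to the limit. It follows that $uA_{\pi,y}$ vanishes on the classes after $Q_i$, and that $\nu^i((uA_{\pi,y})|_{Q_i})\leq\lambda\nu^i(u)$.

A mixed program treats each state separately. So, for an arbitrary $u\geq0$, we can combine the mixed programs of the vectors $u|_{Q_i}$ into a single $\pi$. Then, for all $y$ and $i$,
\[
\nu^i((uA_{\pi,y})|_{Q_i})\leq\lambda\nu^i(u|_{Q_i})+c\sum_{l>i}\nu^l(u|_{Q_l}),
\]
where $c$ depends only on the norms $\nu^1,\ldots,\nu^k$. Consider the flow from $e_{q_0}$ that makes this choice after every word. By downward induction on $i$, we have $\nu^i(m(w)|_{Q_i})=O(n^{k-i}\lambda^n)$, uniformly in $w\in Y^n$. As $k\leq d$, we are done.
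\end{proof}

The logarithmic term is necessary, as we show in Remark~\ref{tight log}.

\section{Computing the Capacity}
\label{computing}

Each norm in Theorem~\ref{formula} gives only a lower bound on $C$, and the constant in Theorem~\ref{redundancy} comes from a compactness argument. So neither theorem provides an algorithm. In this section we give an explicit bound on the convergence of $r_n/n$, and use it to approximate $C$.

\subsection{Guiding the sender between blocks}

Fix a block length $n\geq1$. For $q\in Q$ and a distribution $\mu$ on plans of length $n$, let $m^q_\mu(w,q')=\Pr_{\sigma\sim\mu}[\delta^\sigma(q,w)=q']$. We define an operator $G_n:\mathbb{R}^Q\rightarrow\mathbb{R}^Q$ by
\begin{equation}
\label{G}
2^{-G_n(g)(q)}=\min_\mu\ \max_{w\in Y^n,\ q'\in Q}m^q_\mu(w,q')\,2^{-g(q')}.
\end{equation}
Every plan admits some word, so some entry $m^q_\mu(w,q')$ is at least $1/(d|Y|^n)$. Hence
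\begin{equation}
\label{range}
\min g\leq G_n(g)(q)\leq\max g+\log(d|Y|^n).
\end{equation}
Also, $G_n$ is monotone and commutes with adding a constant to all coordinates.

Intuitively, $G_n$ describes a receiver that is told the state of the tracker at the end of the block. The actual receiver is not told. It can, however, issue the program ``if your tracker is in $q'$, continue with a plan that is optimal for $q'$''. We show that this loses at most $\log d$ bits. The loss is similar to the $\log|S|$ term in Gallager's bounds \cite{Gal68}. Here, though, we keep a separate value for each state of the tracker, and do not pass to the best or worst one.

\begin{theorem}
\label{blocks}
For all $n\geq1$ and $k\geq0$, we have $G_n(r_k)-\log d\leq r_{n+k}\leq G_n(r_k)$.
\end{theorem}

\begin{proof}
Fix $q\in Q$, and let $\gamma=2^{-G_n(r_k)(q)}$. We have to prove that $\gamma\leq v_{n+k}(q)\leq d\gamma$.

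Consider a distribution that attains $v_{n+k}(q)$, and let $\mu$ be the distribution of its first $n$ rounds. By \eqref{G}, there are $w$ and $q'$ with $m^q_\mu(w,q')v_k(q')\geq\gamma$. Conditioned on $\delta^\sigma(q,w)=q'$, the function $w'\mapsto\sigma(ww')$ is a random plan of length $k$. So it admits some word $w'\in Y^k$ from $q'$ with probability at least $v_k(q')$. Then $ww'$ is admitted from $q$ with probability at least $\gamma$.

For the other inequality, we draw $\sigma$ from a distribution $\mu$ that attains the minimum in \eqref{G} for $g=r_k$. Independently, we draw for each $q'\in Q$ a plan $\tau_{q'}$ from a distribution that attains $v_k(q')$. Consider the plan that follows $\sigma$ and, after a word $w\in Y^n$, follows $\tau_{q'}$ for $q'=\delta^\sigma(q,w)$. If this set is empty, it continues arbitrarily. The plan admits a word $ww'$ with probability at most $\sum_{q'}m^q_\mu(w,q')v_k(q')\leq d\gamma$.
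\end{proof}

\subsection{Bounding the number of blocks}

The iterates of $G_n$ are the values of a game in which one player chooses $\mu$, and the other chooses $w$ and $q'$ and pays $-\log m^q_\mu(w,q')$. The payments are unbounded, as $\mu$ may send a tiny fraction of the messages to a bad state. We first remove such fractions. Let $\theta=1/(2d|Y|^n)$. We say that $\mu$ is {\em thick\/} at $q$ if, for all $w\in Y^n$ and $q'\in Q$, the entry $m^q_\mu(w,q')$ is either $0$ or at least $\theta$.

\begin{proposition}
\label{thick}
For every $q$ and $\mu$, there is a distribution $\mu'$ that is thick at $q$ and satisfies $m^q_{\mu'}\leq2m^q_\mu$.
\end{proposition}

\begin{proof}
We start with the set of all plans of length $n$. As long as there are $w\in Y^n$ and $q'\in Q$ such that the remaining plans with $\delta^\sigma(q,w)=q'$ have $\mu$-probability strictly between $0$ and $\theta$, we delete these plans. Each pair $\zug{w,q'}$ is used at most once, so the deleted plans have probability at most $d|Y|^n\theta=1/2$. Let $\mu'$ be $\mu$ conditioned on the remaining plans.
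\end{proof}

We use the theorem of Ehrenfeucht and Mycielski \cite{EM79}: in a finite turn-based game whose payoff is the long-run average payment, every position has a value, and both players have optimal memoryless strategies. The comparison with a finite horizon in the proof below is that of Zwick and Paterson \cite{ZwP96}.

\begin{theorem}
\label{rate}
For every $q\in Q$, the limit $R(q)=\lim_N r_N(q)/N$ exists. For all $n,k\geq1$,
\[
\left|\frac{r_{kn}(q)}{kn}-R(q)\right|\leq\frac{\log(4d)}{n}+\frac{d\log(2d|Y|)}{k}.
\]
\end{theorem}

\begin{proof}
Fix $n$, and let $W=\log(2d|Y|^n)$. The {\em profile\/} of a distribution $\mu$ that is thick at $q$ is the partial function
\[
a(q')=\lfloor-\log\max_{w\in Y^n} m^q_\mu(w,q')\rfloor,
\]
defined where the maximum is positive. Its domain is nonempty, and its values are integers in $[0,W]$. So there are finitely many profiles.

Consider the following finite game. In a round that starts in $q$, player Max chooses a profile $a$ of a distribution thick at $q$. Player Min chooses $q'$ in the domain of $a$ and pays $a(q')$, and the next round starts in $q'$. The value of the total payment in $k$ rounds is $T^k(0)$, where
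\[
T(g)(q)=\max_a\min_{q'}\,(a(q')+g(q')).
\]
We have $T(g)\leq G_n(g)\leq T(g)+2$. Indeed, the restriction to thick distributions loses at most $1$, by Proposition~\ref{thick}, and so does the rounding. The operator $T$ is monotone and commutes with adding constants. So Theorem~\ref{blocks} and induction give
\begin{equation}
\label{sandwich}
T^k(0)-k\log d\leq r_{kn}\leq T^k(0)+2k.
\end{equation}

Let $\chi\in[0,W]$ be the value of the average payment per round from $q$. Every play of $k$ rounds decomposes into cycles and fewer than $d$ additional rounds. Under an optimal memoryless strategy of Max, every cycle reachable from $q$ has average at least $\chi$, as otherwise Min could reach it and repeat it forever. Dually, under an optimal memoryless strategy of Min, every reachable cycle has average at most $\chi$. Hence $|T^k(0)(q)-k\chi|\leq dW$.

By \eqref{sandwich}, the number $r_{kn}(q)/(kn)$ is therefore within $dW/(kn)$ of the interval
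\[
J_n=\left[\frac{\chi-\log d}{n},\frac{\chi+2}{n}\right],
\]
whose length is $\log(4d)/n$. Since $r_N(q)$ is nondecreasing in $N$, all the limit points of $r_N(q)/N$ lie in $J_n$. This holds for every $n$, so the limit exists and lies in every $J_n$. The bound follows, as $W\leq n\log(2d|Y|)$.
\end{proof}

\subsection{The algorithm}

We can now prove our main result. Below, $1/\varepsilon$ is a positive integer, given in unary.

\begin{theorem}
\label{algorithm}
Given a channel $\K$ and $\varepsilon$, we can compute a rational number within $\varepsilon$ of $C$ in time $|\K|^{O(1)}\cdot(4D)^{O(\log|Y|/\varepsilon)}$. The time is doubly exponential in the size of the input, and is exponential for simple channels.
\end{theorem}

\begin{proof}
We construct the tracker and use Theorem~\ref{positive} to check whether $C=0$. If not, then $C=R(q_0)$ by Theorem~\ref{coding}. Let
\[
n=4\lceil\log(4d)\rceil/\varepsilon,\qquad k=2d\lceil\log(2d|Y|)\rceil/\varepsilon.
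\]
We compute the integer vectors $g_0=0$ and $g_{j+1}=\lfloor G_n(g_j)\rfloor$, for $j<k$, and return $g_k(q_0)/(kn)$.

By Theorem~\ref{blocks} and induction, $g_j-j\log d\leq r_{jn}\leq g_j+j$. By Theorem~\ref{rate}, for every $q\in Q$ we thus have
\begin{multline*}
\left|\frac{g_k(q)}{kn}-R(q)\right|\\
\leq\frac{\log(2d)}{n}+\frac{\log(4d)}{n}+\frac{d\log(2d|Y|)}{k}\leq\varepsilon.
\end{multline*}

By Proposition~\ref{flows}, $2^{-G_n(g_j)(q)}$ is the optimum of a linear program: minimize $t$ over the flows of length $n$ from $e_q$, subject to $m(w,q')2^{-g_j(q')}\leq t$ for all $w\in Y^n$ and $q'\in Q$. The program has $O(D|Y|^n)$ variables and constraints. By \eqref{range}, $0\leq g_j\leq k\log(d|Y|^n)$, which bounds the length of its coefficients. So its rational optimum, and hence $g_{j+1}(q)$, can be computed exactly in time polynomial in $D$, $|Y|^n$, and $k$. We solve $kd$ such programs. As $d\leq D$, both $|Y|^n$ and $k$ are at most $(4D)^{O(\log|Y|/\varepsilon)}$.
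\end{proof}

\begin{remark}
\label{initial}
The algorithm approximates $R(\{b\})$ for every belief $b$. If $C>0$, then Theorem~\ref{coding} gives $\lim_n\frac1n\log M_b(n)=R(\{b\})$. Thus, we also compute the best rate when the initial state is known to lie in $b$.

For every channel, including those with $C=0$, the number $R(\{b\})$ is the best rate from $b$ under list decoding. Indeed, assume that each output word may belong to $L$ messages, and let $v=v_n(\{b\})$. The two arguments in the proof of Theorem~\ref{coding} show that the maximal number of messages is between $\lfloor|Y|^{-n/L}/v\rfloor$ and $L/v$. So the rate tends to $R(\{b\})$ as $L$ grows.
\hfill\qed
\end{remark}

\section{Lower Bounds}
\label{lower}

In this section we show that the complexity classes in Theorem~\ref{algorithm} are optimal, and that approximation cannot be replaced by exact comparison.

\subsection{Approximating the capacity}

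A {\em team game\/} has a finite set $\Lambda$ of positions, a target $F\subseteq\Lambda$, an initial position $\ell_0\notin F$, and a relation $\Theta\subseteq\Lambda\times\Gamma_1\times\Gamma_2\times O\times H\times\Lambda$ over finite alphabets, all given explicitly. In position $\ell$, Players 1 and 2 choose actions $c\in\Gamma_1$ and $a\in\Gamma_2$. An opponent chooses $\zug{\ell,c,a,o,h,\ell'}\in\Theta$, and the play moves to $\ell'$. We assume that such a tuple always exists. Player~1 sees only $o$, and Player~2 sees $o$ and $h$. The team {\em wins\/} if there are strategies $O^*\rightarrow\Gamma_1$ and $(O\times H)^*\rightarrow\Gamma_2$ under which every play reaches $F$.

\begin{theorem}[\cite{Rei84,PR79,PRA01}]
\label{team}
Deciding whether the team wins is 2EXPTIME-hard. It is EXPTIME-hard when $|\Gamma_2|=1$.
\end{theorem}

These bounds are the cases of two players and of one player with hierarchical information.\footnote{The first bound is stated in \cite{PR79,PRA01} in terms of space-bounded machines. We recall the construction in the present terms. Player~1 writes a computation of a halting alternating machine with $2^n$ tape cells, each cell preceded by its $n$-bit address, and the opponent announces the universal choices through $o$. The opponent may secretly test one bit of one address increment. It may also select a cell and notify Player~2 through $h$. The position then stores the contents of the cell and its neighbors, and Player~2 has to repeat the address of the cell alongside the later addresses. One secretly stored bit of the address keeps the repetition honest. Comparing the two addresses bit by bit locates the cell in the next configuration, where its content is tested. The target is reached when an accepting configuration is completed and no test has failed.}
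In reducing team games to channels, we face the fact that a single sender, who also knows the message, acts for both players. We have to force the actions of Player~1 to depend on the outputs alone. We do so with two special states, called {\em lanes}. Each lane transmits bits perfectly, but two messages that are in different lanes cannot be told apart.

\begin{theorem}
\label{hard}
Deciding whether $C>0$ is 2EXPTIME-complete, and is EXPTIME-complete for each of the two kinds of simple channels. The lower bounds hold also under the promise that $C=0$ or $C\geq1$.
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem~\ref{positive}. Given a team game, we construct in polynomial time a channel with states $(\Lambda\setminus F)\cup\{\lane_1,\lane_2\}$ and hidden signals $H$. Let $\Gamma=\Gamma_1\cup\{\reset\}$. An input is a triple $\zug{c,a,\xi}\in\Gamma\times\Gamma_2\times\{0,1\}$, and we call $c$ its {\em command}. An output is a triple $\zug{\eta,\xi_1,\xi_2}$, where $\xi_1$ and $\xi_2$ are bits and the {\em tag\/} $\eta$ is in the disjoint union of $O$, $\Gamma$, and $\{\#\}$.

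A transition from $\lane_i$ must have $\xi_i=\xi$. Apart from this, the output bits are unrestricted. The tag and the next state are given by one of the following rules.
\begin{itemize}
\item {\em Alarm.} From every state, the tag may be any $\eta\in\Gamma$. The next state is $\lane_1$ if $\eta=c$, and is $\lane_2$ otherwise.
\item {\em Reset.} From every state, if $c=\reset$, the tag may be $\#$, and the next state is $\ell_0$.
\item {\em Idle.} From every state, if $c\in\Gamma_1$, the tag may be any $o\in O$. A lane stays as it is, and other states move to $\lane_1$.
\item {\em Play.} From $\ell\in\Lambda\setminus F$, if $\zug{\ell,c,a,o,h,\ell'}\in\Theta$, the tag may be $o$, with hidden signal $h$. The next state is $\ell'$ if $\ell'\notin F$, and is $\lane_1$ otherwise.
\end{itemize}
In the first three rules, the hidden signal is some fixed function of the next state. When $|\Gamma_2|=1$, the hidden signals do not affect the winner of the game. We may then take them, in all four rules, to be constant or to equal the next state, and obtain a simple channel of either kind. By Theorem~\ref{team}, it remains to prove that $C\geq1$ if the team wins, and $C=0$ otherwise.

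Assume that the team wins. By K\"onig's lemma, its strategies reach $F$ within some number $t$ of rounds. The sender issues $\reset$ and then follows the two strategies for $t$ rounds. From then on, or from the first alarm if it comes earlier, it uses a fixed command in $\Gamma_1$. All commands are thus determined by earlier outputs. After $t+1$ rounds, the channel is in a lane, and it remains in the lanes. The current lane is $\lane_1$ if there has been no alarm, and is otherwise determined by the tag and the command of the last alarm. So the receiver knows the lane, and can read $\xi$ in each later round. Hence $M(t+1+n)\geq2^n$, and $C\geq1$.

Assume now that the team does not win. We prove by induction on $n$ that every two strategies $f$ and $f'$ of length $n$ have a common output word, both when they start in $\lane_1$ and $\lane_2$, respectively, and when both start in $\ell_0$. This implies that $C=0$. The case $n=0$ is trivial. Let $n\geq1$, and assume by way of contradiction that for one of the two starting pairs there is no common output word.

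Consider partial runs of $f$ and $f'$ from this pair, of the same length less than $n$, that have the same outputs and do not end in the same lane. The next output bits can be chosen to suit both runs. Let $c$ and $c'$ be the next commands. If $c\neq c'$, an alarm with tag $c$ takes the runs to $\lane_1$ and $\lane_2$. If $c=c'=\reset$, both can move to $\ell_0$. In both cases, the induction hypothesis, applied to the remainders of $f$ and $f'$, yields a common output word. So for all such partial runs,
\begin{equation}
\label{agree}
c=c'\in\Gamma_1.
\end{equation}

If the runs start in the two lanes, then by \eqref{agree} they can take $n$ idle transitions with the same outputs, a contradiction.

Assume then that both start in $\ell_0$. For $\omega\in O^{\leq n}$, consider the partial run of $f'$ that takes only idle transitions, has tags $\omega$, and copies its input bit to both output bits. It exists as long as $f'$ does not issue $\reset$. Let $w(\omega)$ be its output word. We define strategies for the team. After $\omega$, Player~1 plays the next command of $f'$ in this run. After $\omega$ and a sequence of hidden signals, Player~2 plays the $\Gamma_2$-component of the value of $f$ on the history that consists of $w(\omega)$ and these signals. Where this does not define a legal action, the players act arbitrarily.

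Since the team does not win, some play of these strategies avoids $F$. Let $\omega$ consist of its first $n$ letters from $O$. We claim that for each prefix $\omega'$ of $\omega$, the idle run of $f'$ exists, and the corresponding prefix of the play is a partial run of $f$ with outputs $w(\omega')$. Indeed, assume this for a proper prefix. The run of $f$ is not in a lane, so \eqref{agree} applies. Thus $f'$ can take another idle transition, and the input of $f$ contains the actions of the two players. So $f$ can take the next transition of the play, with the same output bits as $f'$. It follows that $w(\omega)$ is a common output word, a contradiction.
\end{proof}

\subsection{Exact comparison}

The {\em joint spectral radius\/} of a finite set $\mathcal{U}$ of square matrices is $\rho(\mathcal{U})=\lim_n\max\|U_1\cdots U_n\|^{1/n}$, where the maximum is over $U_1,\ldots,U_n\in\mathcal{U}$. It does not depend on the norm. Blondel and Tsitsiklis proved that, given a finite set $\mathcal{U}$ of nonnegative rational matrices, it is undecidable whether $\rho(\mathcal{U})\leq1$ \cite{BT00}; see also \cite{Jun09}.

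\begin{theorem}
\label{undec}
Given a channel and an integer $j$, it is undecidable whether $C\geq j$. This holds already when $|H|=1$ and the next state is determined by the current state, the input, and the output.
\end{theorem}

\begin{proof}
Let the matrices in $\mathcal{U}$ be indexed by $S\times S$, and let $\kappa\geq1$ be a common denominator of their entries. Let $B_0$ be the identity matrix, and let $B_1,\ldots,B_k$ be the integer matrices $\kappa U$, for $U\in\mathcal{U}$. For $\alpha\in\{0,\ldots,k\}^n$, let $B_\alpha=B_{\alpha_1}\cdots B_{\alpha_n}$. Let $N_n$ be the maximal sum of the entries of such a product. Then $N_n^{1/n}$ tends to $\max\{1,\kappa\rho(\mathcal{U})\}$.

Choose $j\geq1$ such that $K=2^j\kappa$ is at least twice every row sum of every $B_a$. For every $a$ and $s\in S$, fix a partial function $\phi_{a,s}$ from $\mathbb{Z}_K$ to $S$ whose domain is contained in $\{0,\ldots,K/2-1\}$, and which takes each value $s'$ exactly $B_a(s,s')$ times. The channel has states $S$, inputs $\mathbb{Z}_K$, and outputs $\{0,\ldots,k\}\times\mathbb{Z}_K$. From $s$ with input $x$, the output $\zug{a,t}$ is possible iff $\phi_{a,s}(x+t)$ is defined, and this value is the next state. Thanks to $B_0$, some output is always possible. The inputs $0$ and $K/2$ have no common output, even from different states, and so $C>0$.

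We claim that
\begin{equation}
\label{jsr}
\frac{N_n}{|S|K^n}\leq v_n(q_0)\leq\frac{N_n}{K^n}.
\end{equation}
Consider outputs $\zug{\alpha_1,t_1}\cdots\zug{\alpha_n,t_n}$ and inputs $x_1\cdots x_n$, with $\alpha$ fixed. If the sums $x_i+t_i$ are independent and uniform, then the probability that they define a run from $s$ to $s'$ is $B_\alpha(s,s')/K^n$. For the upper bound, we choose the plan uniformly at random. For each fixed output word, the sums are independent and uniform, and a union bound over $s$ and $s'$ applies. For the lower bound, we fix $\alpha$ and $s$ such that row $s$ of $B_\alpha$ sums to at least $N_n/|S|$, and choose $t_1,\ldots,t_n$ independently and uniformly. For each fixed plan, $x_i$ is determined by $t_1,\ldots,t_{i-1}$, so the sums are again independent and uniform. Averaging over any distribution on plans, some output word is admitted with probability at least $N_n/(|S|K^n)$.

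By \eqref{jsr} and Theorem~\ref{coding}, $C=\log K-\log\max\{1,\kappa\rho(\mathcal{U})\}$. Hence $C\geq j$ iff $\rho(\mathcal{U})\leq1$.
\end{proof}

Shannon's formula defines $2^{-C}$ in the first-order theory of the real field. This theory is decidable \cite{Tar51}. By Theorem~\ref{undec}, no algorithm produces such a definition for every finite-state channel. In particular, the limit or the infimum in Theorem~\ref{formula} cannot be replaced by a computable finite system of minima and maxima of rational functions. A similar use of decidability appears in \cite{Aga18}, for the vanishing-error capacity.

\begin{remark}
\label{tight log}
Apply the construction to the single matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, with $\kappa=1$. Then $N_n=n+2$ and $C=\log K$. By \eqref{jsr} and Theorem~\ref{coding}, $\log M(n)\leq nC-\log(n+2)+1$. So the logarithmic term in Theorem~\ref{redundancy} is of the right order.
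\hfill\qed
\end{remark}

\section{Discussion}

We determined the zero-error feedback capacity of finite-state channels whose state is hidden from the receiver, and the complexity of approximating it. The solution treats a code as guidance that the receiver gives to a better-informed sender. Below we describe two variants that we do not settle.

\vspace{3mm}
{\bf A known initial state.}
Remark~\ref{initial} handles a known initial state when $C>0$, and handles all channels under list decoding. It does not cover unique decoding from a known state in a channel with $C=0$. There, two messages may reach a pair of tracker states from which they can never be separated. Their plans then have to be coordinated, and can no longer be drawn independently as in Theorem~\ref{coding}. We do not know whether the best rate can be approximated in this case.

\vspace{3mm}
{\bf Partial feedback.}
Our sender can follow the guidance because it sees everything the receiver sees. Feedback with a fixed delay fits the model, since the outputs can be held in the state and released to both parties later. Noisy feedback does not, and the extreme case of no feedback includes the Shannon capacity of graphs. It would be interesting to find other forms of partial feedback under which the common knowledge of the two parties suffices for selecting the programs.

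\end{document}
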